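\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Opt}{\mathbf{Opt}}
\newcommand{\Crit}{\mathbf{Crit}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\nz}[1]{\|#1\|_{\Z}}

\title{Generic uniqueness of densest lattice packings fails from dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
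In every dimension $d\geq 6$ we construct an open set of convex bodies, each of which has more than one densest lattice packing. This answers a question of Gruber in the negative. For $d\leq 4$ we prove that the generic convex body, in the sense of Baire, has exactly one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\K^d$ be the set of compact convex subsets of $\R^d$ with nonempty interior, and let $\K^d_o$ consist of those which are symmetric about the origin. With the Hausdorff distance both spaces are locally compact, hence Baire. The letter $\X$ stands for either of them. A lattice $\Lambda\subset\R^d$ is a \emph{packing lattice} for $C\in\K^d$ if the translates $C+\lambda$, $\lambda\in\Lambda$, have disjoint interiors. The density of this packing is $\vol(C)/\det\Lambda$. We write $\Opt(C)$ for the nonempty set of packing lattices of maximal density, and we call its elements \emph{optimal}.

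There may be many optimal lattices. The hexagonal packing of discs can be rotated, and the rows of a tiling by squares can be shifted. In both examples a small perturbation of the body restores uniqueness. Gruber \cite{Gr11a,Gr11b} raised the question whether the generic convex body has a unique optimal lattice in every dimension. We show that it does not, and we locate the change of behaviour up to one dimension.

\begin{theorem}\label{t:main}
There is an absolute constant $\kappa>0$ for which the following holds.
\begin{itemize}
\item[(i)] If $d\leq 4$, the bodies with exactly one optimal lattice form a residual subset of $\X$.
\item[(ii)] If $d\geq 6$, there is a nonempty open subset of $\X$ in which every body has at least $\max\{2,(\kappa d)^{d/2}\}$ optimal lattices.
\end{itemize}
\end{theorem}

Being open, the set in (ii) contains polytopes, smooth strictly convex bodies, and bodies with no symmetry except the central one. The reason for the lack of uniqueness is that a densest lattice packing may fall apart into pieces which do not touch. We call a lattice packing \emph{connected} if $C+\Lambda$ is a connected set. For this property we determine the threshold exactly.

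\begin{theorem}\label{t:connected}
\leavevmode
\begin{itemize}
\item[(i)] If $d\leq 4$, every $C\in\K^d$ has a connected densest lattice packing. If $C$ is strictly convex, all its densest lattice packings are connected.
\item[(ii)] If $d\geq 5$, there is a nonempty open subset of $\X$ in which no body has a connected densest lattice packing.
\end{itemize}
\end{theorem}

\subsection{Previous results on the densest lattice packings of generic bodies}
Minkowski \cite{Min} described the possible contacts in optimal packings for $d\leq 3$. Swinnerton-Dyer \cite{SD} proved that in every dimension each translate in a densest lattice packing touches at least $d(d+1)$ others. The study of generic bodies is due to Gruber. In \cite{Gr86} he bounded their number of neighbours by $2d^2$. In \cite{Gr11a} he proved generic uniqueness for $d=2,3$, and he showed that in general the number of optimal lattices of a generic body is bounded by a constant depending only on $d$; see also the survey \cite{Gr11b}. To the best of our knowledge, it has remained open for every $d\geq4$ whether this constant can be taken equal to one. By Theorem \ref{t:main} it can for $d=4$, it cannot for $d\geq6$, and it must grow faster than exponentially with $d$.

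Several ingredients below are classical. Lattices generated by four contact vectors in $\R^4$ were studied by Wolff \cite{Wo}; our Lemma \ref{l:generate} is in that spirit, but its proof needs no enumeration. Overlattices of the root lattice $A_n$ go back to Coxeter \cite{Cox}. Our local optimality estimate is a version of Voronoi's criterion by perfection and eutaxy \cite{Vor}. The Appendix uses the belts of a parallelohedron, as in the work of Venkov and McMullen \cite{McM}. First order expansions of the packing density with respect to the body were used by Kallus \cite{Ka} for bodies close to a ball.

\subsection{Strategy of the proof}
We follow the scheme by which Caldini, Marchese and Steinbr\"uchel \cite{CMS} proved generic uniqueness in branched transportation, and which in turn develops an idea of Morgan \cite{Mo}. Stability of minimizers reduces residuality to density. To obtain density, one marks finitely many points on a chosen minimizer, in such a way that no other minimizer carries all the marks. One then perturbs the datum, within the admissible class, so that only competitors carrying the marks survive.

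For packings the marks are the points where a body touches its neighbours, and the perturbation inflates the body everywhere else, see Lemma \ref{l:select}. Perturbations adapted to the contact points appear already in Gruber's work. The marks determine the lattice generated by the contact vectors. For $d\leq 4$ this is the whole optimal lattice, see Lemma \ref{l:generate}, and Theorem \ref{t:main}(i) follows.

For the negative results we use the scheme in reverse: we prescribe marks which fail to determine the lattice, and we build a body for which they are the only contacts. For $n\geq5$ the roots of $A_n$ are facet vectors of the Voronoi cell of a strictly larger lattice, and the constraints coming from the roots already force local optimality. Pushing all the other facets inwards, we obtain a disconnected densest lattice packing. In the prism over this body the components can be shifted vertically against each other. Several shifts give lattices, and these have the same contacts, so no small perturbation can separate them, see Lemma \ref{l:open}. The main difficulty is that the prism has a second family of tilings, by horizontal layers, in which the components are reconnected. We rule it out by bending the marked facets, see Section \ref{s:perturbation}.

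\begin{remark}
We do not decide generic uniqueness for $d=5$. Theorem \ref{t:connected}(ii) shows that the proof of Theorem \ref{t:main}(i) does not extend to this dimension, while the proof of Theorem \ref{t:main}(ii) needs one dimension more. The analogous question for lattice coverings is not treated here.
\end{remark}

\section{Preliminaries}

We refer to \cite{GL} for the standard facts recalled in this section. A lattice $\Lambda$ is \emph{admissible} for $K\in\K^d_o$ if $\Lambda\cap\inte K=\{0\}$. The least determinant of an admissible lattice is denoted by $\Delta(K)$. The admissible lattices attaining it are called \emph{critical}, and they form the set $\Crit(K)$. The points of $\Lambda\cap\partial K$ are the \emph{contact vectors}. For $C\in\K^d$ we have
\[
\Opt(C)=\Crit(C-C),
\]
and a lattice packing of $C$ is connected if and only if its contact vectors with respect to $C-C$ generate the lattice. The map $C\mapsto C-C$ is continuous and preserves strict convexity. If $W\in\K^d_o$ tiles space by a lattice, then $\Delta(2W)=\vol(W)$, and $\Crit(2W)$ is the set of lattices by which $W$ tiles.

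We write $\Lambda_j\to\Lambda$ if $\Lambda_j=A_j\Lambda$ for linear maps $A_j\to I$. This convergence is induced by a metric $\rho$. By Mahler's theorem, a sequence of lattices which have bounded determinants and are admissible for a fixed ball has a convergent subsequence.

\begin{lemma}\label{l:stability}
If $K_j\to K$ in $\K^d_o$ and $\Lambda_j\in\Crit(K_j)$, then a subsequence of $(\Lambda_j)$ converges to an element of $\Crit(K)$.
\end{lemma}
\begin{proof}
We have $(1-\eta_j)K\subset K_j\subset(1+\eta_j)K$ with $\eta_j\to0$. Hence $\Delta(K_j)\to\Delta(K)$ and Mahler's theorem applies. Any limit is admissible for $K$ and has determinant $\Delta(K)$.
\end{proof}

\begin{lemma}[Swinnerton-Dyer \cite{SD}]\label{l:SD}
A critical lattice of $K\in\K^d_o$ has at least $d(d+1)/2$ pairs $\pm u$ of contact vectors.
\end{lemma}
\begin{proof}
Choose outer normals $\nu_u=-\nu_{-u}$ at the contact vectors. If there were fewer pairs, some symmetric matrix $E\neq0$ would satisfy $\nu_u\cdot Eu=0$ for all of them. For small $t>0$ both lattices $(I\pm tE)\Lambda$ would then be admissible. This is impossible, because $\det(I+tE)\det(I-tE)=\det(I-t^2E^2)<1$.
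\end{proof}

\begin{lemma}\label{l:residual}
If the bodies with exactly one optimal lattice are dense in $\X$, then they form a residual set.
\end{lemma}
\begin{proof}
Let $F_m$ be the set of bodies having two optimal lattices at $\rho$-distance at least $1/m$. It is closed by Lemma \ref{l:stability}, and its interior is empty by assumption. Every body with more than one optimal lattice belongs to some $F_m$.
\end{proof}

\section{Density of bodies with a unique optimal lattice for \texorpdfstring{$d\leq4$}{d at most 4}}

\subsection{Selection of a lattice by its contact points}
The first lemma holds in every dimension.

\begin{lemma}\label{l:select}
Let $C\in\X$ be smooth and strictly convex, let $K:=C-C$ and let $\Lambda\in\Opt(C)$. There are bodies $C_t\in\X$, converging to $C$ as $t\to0^+$, such that for small $t$
\[
\Lambda\in\Opt(C_t)\subset\Opt(C)\qquad\text{and}\qquad\Lambda'\cap\partial K\subset\Lambda\cap\partial K\quad\text{for all }\Lambda'\in\Opt(C_t).
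\]
\end{lemma}
\begin{proof}
Let $S:=\Lambda\cap\partial K$. For $u\in S$ let $a_u$ be the only point of $C\cap(C+u)$, and let $\nu_u$ be the outer unit normal of $C$ at $a_u$. Then $u=a_u-a_{-u}$ and $\nu_{-u}=-\nu_u$. Denoting by $B_t$ the closed ball of radius $t$ about the origin, set
\[
C_t:=(C+B_t)\cap\bigcap_{u\in S}\{x:\nu_u\cdot(x-a_u)\leq0\},\qquad K_t:=C_t-C_t .
\]
The body $C_t$ is symmetric if $C$ is. It contains $C$, and $C\cap\partial C_t=\{a_u:u\in S\}$. Since $K_t\subset\{x:\nu_u\cdot x\leq\nu_u\cdot u\}$, no $u\in S$ is interior to $K_t$. For small $t$ the points of $\Lambda\setminus K$ lie outside $K_t$. Thus $\Lambda$ is admissible for $K_t\supset K$, which gives $\Delta(K_t)=\Delta(K)$ and $\Lambda\in\Crit(K_t)\subset\Crit(K)$.

Let $\Lambda'\in\Crit(K_t)$ and $v\in\Lambda'\cap\partial K$. Write $v=a-b$, where $a,b\in\partial C$ have opposite outer normals. As $v\notin\inte K_t$, the point $a$ is not interior to $C_t$, so $a=a_u$ for some $u\in S$. The normal at $b$ is then $-\nu_u$. Hence $b=a_{-u}$ and $v=u$.
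\end{proof}

\subsection{The contact vectors generate the lattice}
We write $\nz{x}$ for the distance from $x\in\R$ to $\Z$.

\begin{lemma}\label{l:generate}
Let $d\leq4$, let $K\in\K^d_o$ be strictly convex and let $\Lambda\in\Crit(K)$. Then $S:=\Lambda\cap\partial K$ generates $\Lambda$.
\end{lemma}
\begin{proof}
Strict convexity has the following consequence.
\begin{itemize}
\item[$(*)$] If a point of $\Lambda$ is a convex combination, with positive weights, of at least two distinct points of $S\cup\{0\}$, then it is the origin.
\end{itemize}
In particular, if $u_1,\dots,u_k\in S$ are linearly independent, then
\begin{equation}\label{e:cross}
\sum_i\nz{z_i}>1\qquad\text{whenever }\sum_iz_iu_i\in\Lambda\setminus\sum_i\Z u_i .
\end{equation}
Indeed, we may assume $|z_i|=\nz{z_i}\leq1/2$ and apply $(*)$. Applying $(*)$ to $(u-v)/2$, we also see that distinct pairs $\pm u\subset S$ define distinct nonzero classes in $\Lambda/2\Lambda$.

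Suppose that the group $L$ generated by $S$ is not $\Lambda$. If $L$ were contained in a sublattice of index two, $S$ would have at most $2^{d-1}-1<d(d+1)/2$ pairs, against Lemma \ref{l:SD}. So the index of $L$ is finite and odd. Let $p$ be a prime dividing it.

For any linearly independent $u_1,\dots,u_d\in S$, the group $\Lambda/\sum\Z u_i$ has an element of order $p$. Let $z=\sum z_iu_i$ represent any such element. By \eqref{e:cross} we have $\sum_i\nz{kz_i}\geq1+1/p$ for $k=1,\dots,p-1$. On the other hand, the average of $\nz{kz_i}$ over these $k$ is $(p+1)/(4p)$ if $z_i\notin\Z$, and is zero otherwise. Therefore $d=4$, no $z_i$ is an integer, and
\begin{equation}\label{e:tight}
\sum_{i=1}^4\nz{kz_i}=1+\frac1p\qquad\text{for }k=1,\dots,p-1 .
\end{equation}
By Lemma \ref{l:SD}, $S$ has at least ten pairs.

\smallskip
\emph{Case 1: $p=3$.} Let $\Lambda'\supset L$ have index three in $\Lambda$, so that $\Lambda'/3\Lambda\cong\mathbb F_3^3$. By $(*)$, if three elements of $S\cup\{0\}$ are not all equal and their sum lies in $3\Lambda$, then their sum is zero. In particular $S\cup\{0\}$ injects into $\Lambda'/3\Lambda$. So $S$ defines at least ten of the thirteen points of the projective plane over $\mathbb F_3$. The remaining points lie on at most twelve of the thirteen lines, hence all four points of some line come from $S$. This gives non-parallel $u,v\in S$ and $u',v'\in S$ with $u'\equiv u+v$ and $v'\equiv u-v$ modulo $3\Lambda$. It follows that $u'=u+v$ and $v'=u-v$. Then $u=(u'+v')/2$, which contradicts $(*)$.

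\smallskip
\emph{Case 2: $p\geq5$.} A set of ten elements of $\Lambda/2\Lambda\cong\mathbb F_2^4$ meets each of its translates. Hence there are pairwise non-parallel $u_1,u_2,u_3\in S$ with $u_1+u_2+u_3\in2\Lambda$.

If they are linearly independent, complete them with some $u_4\in S$ and take $z$ as above. Passing to a multiple, assume $\nz{z_4}=1/p$. By \eqref{e:tight}, for the lattice point $z+(u_1+u_2+u_3)/2$ the sum in \eqref{e:cross} equals
\[
\sum_{i=1}^3\Big(\frac12-\nz{z_i}\Big)+\frac1p=\frac12+\frac1p<1,
\]
which is a contradiction.

If they span a plane, then by \eqref{e:cross} any two of them form a basis of the lattice points of that plane. After changing signs we have $u_3=u_1+u_2$. Complete $u_1,u_2$ to a basis of $\R^4$ with two vectors of $S$, and let $z$ have order $p$ modulo the lattice generated by this basis. The same lattice is generated if $(u_1,u_2)$ is replaced by $(u_1,u_3)$ or by $(u_3,u_2)$. The first two coordinates of $z$ then become $(z_1-z_2,z_2)$ and $(z_1,z_2-z_1)$ respectively. Comparing \eqref{e:tight} in the three bases, we get
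\[
\nz{z_1}=\nz{z_2}=\nz{z_1-z_2}\neq0 .
\]
Hence $z_2\equiv-z_1$ and $2z_1\equiv\pm z_1$ modulo $\Z$. This forces $p=3$, again a contradiction.
\end{proof}

\section{Persistence of multiple optimal lattices: preliminary reductions}\label{s:reductions}

\subsection{Reduction to a single body}

\begin{definition}
A lattice $\Gamma\in\Crit(K)$ is \emph{$N$-loose} if there are a proper sublattice $\Gamma'\subset\Gamma$ and distinct lattices $\Gamma^1=\Gamma,\Gamma^2,\dots,\Gamma^N$ of equal determinant such that
\[
\Gamma^i\cap K\subset\Gamma'\subset\Gamma^i\qquad\text{for }i=1,\dots,N.
\]
\end{definition}

In this situation every $\Gamma^i$ is admissible, hence critical, and the contact vectors of $\Gamma$ do not generate $\Gamma$.

\begin{lemma}\label{l:open}
The set of $K\in\K^d_o$ all of whose critical lattices are $N$-loose is open.
\end{lemma}
\begin{proof}
Let $K$ belong to this set, let $K_j\to K$ and let $\Gamma_j\in\Crit(K_j)$. It suffices to show that some $\Gamma_j$ is $N$-loose. By Lemma \ref{l:stability} we may assume $\Gamma_j=A_j\Gamma$, with $A_j\to I$ and $\Gamma\in\Crit(K)$. The closed sets $\Gamma^i\setminus\Gamma'$ are disjoint from the compact set $K$, hence from $A_j^{-1}K_j$ for large $j$. The lattices $A_j\Gamma'$ and $A_j\Gamma^i$ then have the required properties.
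\end{proof}

\subsection{A Voronoi cell with a distinguished set of facets}
Fix $n\geq5$. In the hyperplane $H:=\{x\in\R^{n+1}:\sum x_i=0\}$ consider the root lattice $A_n$ and its roots:
\[
L:=\Z^{n+1}\cap H,\qquad S:=\{e_i-e_j:i\neq j\}.
\]

\begin{lemma}\label{l:lattice}
There are an absolute constant $\kappa>0$ and a lattice $\Lambda\supset L$ in $H$, of index
\[
N\geq\max\big\{2,(\kappa(n+1))^{(n+1)/2}\big\},
\]
such that for every $u\in S$ the only shortest vectors of $u+2\Lambda$ are $\pm u$.
\end{lemma}
\begin{proof}
The only shortest vectors of $u+2L$ are $\pm u$. So we need $|u+2\lambda|>\sqrt2$ for all $u\in S$ and $\lambda\in\Lambda\setminus L$. The lattice
\[
\Lambda:=L+\Z\cdot\tfrac12(1,1,1,-1,-1,-1,0,\dots,0)
\]
has this property, because $u+2\lambda$ has at least four odd coordinates. Its index is two. Taking $\kappa$ small, it remains to treat large $n$, for which we use the Minkowski--Hlawka counting argument.

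Let $v_n$ be the volume of the ball of radius $2$ in $H$, so that $v_n\leq(8\pi e/n)^{n/2}$. Choose a prime $p$ with $1/4\leq pv_n<1$. The covering radius of $L$ is at most $\sqrt n$ and $\det L\geq1$. Hence, for large $n$, at most $v_np^n<p^{n-1}$ points of $p^{-1}L$ have norm at most $\sqrt2$. There are at least $p^{n-1}$ lattices containing $L$ with index $p$, and each point of $p^{-1}L\setminus L$ lies in exactly one of them. So one of these lattices satisfies $|\lambda|>\sqrt2$ for all $\lambda\in\Lambda\setminus L$, and then $|u+2\lambda|>\sqrt2$.
\end{proof}

The $n(n+1)/2$ tensors $u\otimes u$, $u\in S$, form a basis of the symmetric tensors on $H$, and $\sum_{u\in S}(u\cdot x)u=2(n+1)x$ for $x\in H$. We now replace the inner product of $H$ by a nearby one, chosen outside countably many hyperplanes in the space of inner products, so that the following properties hold.
\begin{itemize}
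\item[(a)] The conclusion of Lemma \ref{l:lattice} remains true.
\item[(b)] There are numbers $c_u>0$ with $x=\sum_{u\in S}c_u(u\cdot x)u$ for all $x\in H$.
\item[(c)] No two nonzero vectors of $\Lambda$ are orthogonal.
\end{itemize}
From now on we identify $H$, with this inner product, with $\R^n$. Let $V$ be the Voronoi cell of $\Lambda$, and set
\[
D:=\det\Lambda=\vol(V),\qquad P:=2V,\qquad R:=(\Lambda\cap P)\setminus\{0\}.
\]
Thus $P=\{x:x\cdot\lambda\leq|\lambda|^2\text{ for all }\lambda\in\Lambda\}$. A nonzero $u\in\Lambda$ lies in $P$ exactly when it is a shortest vector of $u+2\Lambda$, so $S\subset R$ by (a). If $V$ and $V+\lambda$ meet, then $\lambda\in P$. Therefore the inequalities with $\lambda\in R$ suffice to define $P$, and the norm with unit ball $P$ is
\[
\|x\|_P=\max_{w\in R}\frac{x\cdot w}{|w|^2}.
\]
For distinct $u,w\in R$, the equality $u\cdot w=|w|^2$ would mean $w\perp u-w$. So (c) gives
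\begin{equation}\label{e:facet}
u\cdot w<|w|^2\qquad\text{for all distinct }u,w\in R .
\end{equation}
In other words, each $u\in R$ lies in the relative interior of the facet of $P$ with normal $u$.

In the rest of the paper $c$ and $\beta$ denote positive constants which depend only on $\Lambda$ and on the inner product, and which may change from line to line. For a matrix $E$ we denote by $E_s$ its symmetric part and by $|E|$ its Hilbert--Schmidt norm.

\begin{lemma}\label{l:det}
If $|E|$ is sufficiently small, $\eta\geq0$, and $u\cdot Eu\geq-\eta$ for all $u\in S$, then
\[
\log\det(I+E)\geq c\big(|E_s|+|E|^2\big)-\beta\eta .
\]
\end{lemma}
\begin{proof}
By (b) we have
\[
\tr E=\sum_{u\in S}c_u\,u\cdot Eu\geq\sum_{u\in S}c_u|u\cdot Eu|-\beta\eta\geq c|E_s|-\beta\eta,
\]
where the last step uses that the tensors $u\otimes u$ span the symmetric tensors. Since $\tr(E^2)=2|E_s|^2-|E|^2$, we also have
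\[
\log\det(I+E)=\tr E-|E_s|^2+\tfrac12|E|^2+O(|E|^3).
\]
The two relations give the claim.
\end{proof}

The next lemma is proved in the Appendix.

\begin{lemma}\label{l:tilings}
If the translates $V+x$, $x\in X$, tile $\R^n$, then $X$ is a coset of $\Lambda$. Moreover, every lattice by which $V\times[-\frac12,\frac12]$ tiles $\R^{n+1}$ has one of the following two forms:
\begin{align}
&\{(\lambda+k\psi,k):\lambda\in\Lambda,\ k\in\Z\},&&\psi\in\R^n,\label{e:layers}\\
&\{(\lambda,s):\lambda\in\Lambda,\ s\in\varphi(\lambda)+\Z\},&&\varphi:\R^n\to\R\text{ linear}.\label{e:columns}
\end{align}
\end{lemma}

We call the lattices in \eqref{e:layers} \emph{layered} and those in \eqref{e:columns} \emph{columnar}.

\section{Persistence of multiple optimal lattices: perturbation argument}\label{s:perturbation}

\subsection{Construction of the perturbed bodies}
For $M\geq1$ and small $\eps\geq0$, let $K_\eps$ be the set of $(x,h)\in\R^n\times[-1,1]$ such that
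\begin{equation}\label{e:body}
\begin{aligned}
x\cdot u&\leq(1-\eps h^2)|u|^2&&\text{for all }u\in S,\\
x\cdot w&\leq(1-M\eps)|w|^2&&\text{for all }w\in R\setminus S .
\end{aligned}
\end{equation}
Then $K_\eps\in\K^{n+1}_o$ and
\begin{equation}\label{e:sandwich}
(1-M\eps)P\times[-1,1]\subset K_\eps\subset K_0=P\times[-1,1].
\end{equation}

\begin{proposition}\label{p:loose}
There is $M\geq1$ such that, for all sufficiently small $\eps>0$, every critical lattice of $K_\eps$ is $N$-loose.
\end{proposition}

The proof takes up the rest of the section. The number $M$ is chosen in \S\ref{ss:conclusion}. The constants $c$ and $\beta$ never depend on $M$, but the meaning of ``sufficiently small'' does.

We start with an upper bound for $\Delta(K_\eps)$. Fix a linear function $\varphi_0$ with $\varphi_0(u)\notin\Z$ for all $u\in S$, and let $c_0:=\min_{u\in S}\nz{\varphi_0(u)}^2\in(0,1/4]$. For small $\eps$ the lattice
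\[
\{((1-c_0\eps)\lambda,s):\lambda\in\Lambda,\ s\in\varphi_0(\lambda)+\Z\}
\]
is admissible for $K_\eps$. Indeed, its nonzero points with $\lambda=0$ have $|s|\geq1$. For $\lambda\in S$ we have $s^2\geq c_0$, so the inequality of \eqref{e:body} indexed by $\lambda$ does not hold strictly. For $\lambda\in R\setminus S$ it is violated, since $c_0<M$. Finally, for $\lambda\notin P$ we have $(1-c_0\eps)\lambda\notin P$. Hence
\begin{equation}\label{e:upper}
\log\frac{\Delta(K_\eps)}{D}\leq-c_0\eps .
\end{equation}

Consider now positive numbers $\eps_j\to0$ and lattices $\Gamma_j\in\Crit(K_{\eps_j})$. It suffices to prove that some $\Gamma_j$ is $N$-loose. By Lemmas \ref{l:stability} and \ref{l:tilings} we may assume that $\Gamma_j$ converges to a layered or columnar lattice $\Gamma_\infty$. We drop the index $j$, and all statements below are meant for large $j$.

We will use the following consequence of \eqref{e:facet}. If $u\in S$, if $(x,h)\in\Gamma$ with $|h|<1$, and if $x$ is close to $u$, then all the inequalities defining $K_\eps$ hold strictly at $(x,h)$, except possibly the one indexed by $u$. Since $\Gamma$ is admissible, it follows that
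\begin{equation}\label{e:side}
x\cdot u\geq(1-\eps h^2)|u|^2 .
\end{equation}

\subsection{Exclusion of the layered lattices}
Suppose that $\Gamma_\infty$ is layered, with parameter $\psi_\infty$. Following a basis of $\Gamma_\infty$ along the sequence, we can write
\[
\Gamma=\big\{\big(A(\lambda+k\psi),\ \ell(\lambda+k\psi)+k(1+a)\big):\lambda\in\Lambda,\ k\in\Z\big\}.
\]
Here $A=I+E$, the function $\ell$ is linear, $\psi\to\psi_\infty$, and $E$, $\ell$, $a$ tend to zero. We have $\det\Gamma=D(1+a)\det A$. Applying \eqref{e:side} to the points $(Au,\ell(u))$, we get $u\cdot Eu\geq-\beta\eps|\ell|^2$ for $u\in S$. By Lemma \ref{l:det},
\begin{equation}\label{e:layerA}
\log\det A\geq c|E_s|-o(\eps).
\end{equation}

Next we bound $a$ from below. The point $-\psi$ lies in a Delaunay cell of $\Lambda$. So it is a convex combination $\sum_{i=0}^nt_iv_i$ of lattice points whose Voronoi cells have a common point, and in particular $v_i-v_m\in R\cup\{0\}$ for all $i,m$. The points
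\[
y_i:=v_i+\psi=\sum_mt_m(v_i-v_m)
\]
lie in $P$ and satisfy $\sum t_iy_i=0$. By \eqref{e:facet}, for $w\in R$ we have
\[
\|Aw\|_P=\frac{w\cdot Aw}{|w|^2}\leq1+|E_s|.
\]
Hence $\|Ay_i\|_P\leq(1-t_i)(1+|E_s|)\leq 1-t_i+|E_s|$.

Let $\sigma:=M\eps+|E_s|$. If $t_i>\sigma$, then $\|Ay_i\|_P<1-M\eps$. The point $(Ay_i,1+a+\ell(y_i))$ belongs to $\Gamma$ and its height is close to $1$, so \eqref{e:sandwich} and admissibility give $a+\ell(y_i)\geq0$. For the other indices we only use that $a+\ell(y_i)\to0$. Summing with weights $t_i$, we obtain
\[
a=\sum_it_i\big(a+\ell(y_i)\big)\geq-o(\sigma).
\]
Together with \eqref{e:layerA}, and because $M$ is fixed, this yields
\[
\log\frac{\det\Gamma}{D}\geq c|E_s|-o(\eps+|E_s|)\geq-o(\eps),
\]
which contradicts \eqref{e:upper}. Therefore $\Gamma_\infty$ is columnar.

\subsection{Estimates near the columnar lattices}
Let $\varphi_\infty$ be the parameter of $\Gamma_\infty$, and let $(\xi,1+a)\in\Gamma$ be the vector which converges to $(0,1)$. Then
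\begin{equation}\label{e:param}
\Gamma=\big\{\big(A\lambda+s\xi,\ (1+a)s\big):\lambda\in\Lambda,\ s\in\varphi(\lambda)+\Z\big\},
\end{equation}
where $A=I+E$, $\varphi\to\varphi_\infty$, and $E$, $\xi$, $a$ tend to zero. Again $\det\Gamma=D(1+a)\det A$. Since $(\xi,1+a)\notin\inte K_\eps$, we have $a\geq0$. We claim that
\begin{equation}\label{e:apriori}
|E_s|+|\xi|\leq\beta\eps .
\end{equation}

For $u\in S$ and $s\in\varphi(u)+\Z$ with $(1+a)|s|<1$, inequality \eqref{e:side} gives
\begin{equation}\label{e:col}
u\cdot Eu+s\,u\cdot\xi\geq-\beta\eps s^2 .
\end{equation}
Let $\tau_u:=\nz{\varphi(u)}\in[0,1/2]$ and $\tau:=\max_{u\in S}\tau_u$. The set $\varphi(u)+\Z$ contains two numbers $s_1=\pm\tau_u$ and $s_2=\mp(1-\tau_u)$. Inequality \eqref{e:col} always applies to $s_1$.

If $(1+a)(1-\tau_u)<1$, it also applies to $s_2$. Adding the two inequalities with weights $1-\tau_u$ and $\tau_u$ eliminates $\xi$ and gives $u\cdot Eu\geq-\beta\eps\tau_u$. If instead $(1+a)(1-\tau_u)\geq1$, then $\tau_u\leq a$, and the inequality for $s_1$ gives $u\cdot Eu\geq-\beta(\eps\tau_u+a|\xi|)$.

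So Lemma \ref{l:det} applies with $\eta=\beta(\eps\tau+a|\xi|)$. Using \eqref{e:upper} and $\xi\to0$, we obtain
\[
-c_0\eps\geq\log\det A+\log(1+a)\geq c|E_s|-\beta\eps\tau-\beta a|\xi|+\frac a2\geq c|E_s|-\beta\eps\tau .
\]
It follows that $|E_s|\leq\beta\eps$ and that $\tau\geq2c_1$, for a constant $c_1>0$ which does not depend on $M$.

To estimate $\xi$, pick a root $e_i-e_m$ at which the maximum $\tau$ is attained. For each $k\neq i,m$, this root is the sum of $e_i-e_k$ and $e_k-e_m$, so one of these two has $\tau_u\geq c_1$. Hence the roots with $\tau_u\geq c_1$ are the edges of a connected graph on the $n+1$ indices, and they span $\R^n$. For such a root, \eqref{e:col} applies to both $s_1$ and $s_2$, because $a\to0$. These numbers have opposite signs and absolute value at least $c_1$, while $|u\cdot Eu|\leq\beta\eps$. Thus $|u\cdot\xi|\leq\beta\eps$ for a spanning set of roots, and \eqref{e:apriori} is proved.

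\subsection{Conclusion}\label{ss:conclusion}
By \eqref{e:apriori} there is a constant $\beta_*$, independent of $M$ and of the sequence, such that
\[
w\cdot(Aw+s\xi)\geq(1-\beta_*\eps)|w|^2\qquad\text{for all }w\in R\text{ and }|s|\leq1 .
\]
We choose $M:=\beta_*+1$. Then, for $w\in R\setminus S$ and $|s|\leq1$, the point $(Aw+s\xi,(1+a)s)$ violates \eqref{e:body}. For $\lambda\in\Lambda\setminus P$ and $|s|\leq1$ we have $A\lambda+s\xi\notin P$, because $\min_{\Lambda\setminus P}\|\cdot\|_P>1$. For $|s|>1$ the height $(1+a)s$ lies outside $[-1,1]$. As $S\subset L$, we conclude that
\begin{equation}\label{e:lines}
\big(A\lambda+s\xi,(1+a)s\big)\notin K_\eps\qquad\text{for all }\lambda\in\Lambda\setminus L\text{ and all }s\in\R .
\end{equation}

Let $\Gamma'$ be the sublattice obtained by restricting to $\lambda\in L$ in \eqref{e:param}. There are exactly $N=[\Lambda:L]$ homomorphisms $\chi:\Lambda\to\R/\Z$ which vanish on $L$. For each of them, viewing $\chi(\lambda)$ as a coset of $\Z$, define
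\[
\Gamma^\chi:=\big\{\big(A\lambda+s\xi,\ (1+a)s\big):\lambda\in\Lambda,\ s\in\varphi(\lambda)+\chi(\lambda)\big\}.
\]
These are $N$ distinct lattices of determinant $D(1+a)\det A$. They all contain $\Gamma'$, and $\chi=0$ gives $\Gamma$. By \eqref{e:lines} we have $\Gamma^\chi\cap K_\eps\subset\Gamma'$. Hence $\Gamma$ is $N$-loose, and Proposition \ref{p:loose} is proved.\qed

\section{Proof of Theorems \ref{t:main} and \ref{t:connected}}

\begin{proof}[Proof of Theorem \ref{t:main}]
(i) Smooth strictly convex bodies are dense in $\X$. Let $C$ be one of them, and take $K$, $\Lambda$ and $C_t$ as in Lemma \ref{l:select}. For small $t$, any $\Lambda'\in\Opt(C_t)$ is critical for the strictly convex body $K$. By Lemma \ref{l:generate} it is generated by $\Lambda'\cap\partial K$, which is a subset of $\Lambda$. So $\Lambda'\subset\Lambda$, and equality holds because the determinants agree. Thus $\Opt(C_t)=\{\Lambda\}$, and we conclude by Lemma \ref{l:residual}.

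(ii) Take $n:=d-1\geq5$ and a body $K_\eps$ as in Proposition \ref{p:loose}. By Lemma \ref{l:open}, the set of $C\in\X$ for which all critical lattices of $C-C$ are $N$-loose is open. It contains $\frac12K_\eps$. Each of its elements has at least $N$ optimal lattices, with $N$ as in Lemma \ref{l:lattice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:connected}]
(i) For strictly convex bodies this is Lemma \ref{l:generate}. Given any $C\in\K^d$, choose strictly convex bodies $C_j\to C$ and lattices $\Lambda_j\in\Opt(C_j)$. By Lemma \ref{l:stability} we may assume $\Lambda_j=A_j\Lambda$, with $A_j\to I$ and $\Lambda\in\Opt(C)$. The set $\Lambda\cap A_j^{-1}(C_j-C_j)$ generates $\Lambda$, and for large $j$ it is contained in $C-C$. So the packing $C+\Lambda$ is connected.

(ii) Take $n:=d$ in Section \ref{s:reductions} and set
\[
P_\delta:=\{x\in P:x\cdot w\leq(1-\delta)|w|^2\text{ for all }w\in R\setminus S\}.
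\]
By Lemma \ref{l:tilings} we have $\Crit(P)=\{\Lambda\}$. So, by Lemma \ref{l:stability}, for small $\delta>0$ every critical lattice of $P_\delta$ has the form $(I+E)\Lambda$ with $E$ small. By \eqref{e:facet}, admissibility implies $u\cdot Eu\geq0$ for all $u\in S$. Moreover $\det(I+E)\leq1$, because $\Lambda$ is admissible for $P_\delta$. Lemma \ref{l:det} then gives $E=0$. Thus $\Crit(P_\delta)=\{\Lambda\}$, and $\Lambda$ is $1$-loose, since $\Lambda\cap P_\delta\subset L$. By Lemma \ref{l:open}, all bodies in a neighbourhood of $\frac12P_\delta$ have only disconnected densest lattice packings.
\end{proof}

\appendix
\section{Rigidity of the tilings}

\begin{proof}[Proof of Lemma \ref{l:tilings}]
\emph{Step 1: projections along ridges.} Let $G$ be an $(n-2)$-dimensional face of $V$. It is the intersection of two facets $V\cap(V+u)$ and $V\cap(V+v)$, with $u,v\in R$, and it is orthogonal to the plane $\Pi$ spanned by $u$ and $v$. By (c), the Voronoi cell $Q$ of the planar lattice $\Lambda\cap\Pi$ is a centrally symmetric hexagon. The orthogonal projection of $V$ onto $\Pi$ is contained in $Q$. The face $G$ projects to a point $z_0\in Q$ equidistant from $0$, $u$ and $v$. So $z_0$ is a vertex of $Q$, and the six vertices are $\pm z_0$, $\pm(z_0-u)$, $\pm(z_0-v)$. These are the projections of $\pm G$, $\pm(G-u)$, $\pm(G-v)$, which lie in $V$. Hence the projection of $V$ is exactly $Q$.

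\smallskip
\emph{Step 2: tilings by $V$.} Let $V+X$ be a tiling, with $0\in X$. Choose $z$ in the relative interior of $G$ and outside every face of a tile whose affine hull does not contain $G$. Such points are dense in $G$. The tangent cone at $z$ of any tile containing $z$ is invariant under the directions of $G$. By Step 1 it is therefore the preimage of a tangent cone of $Q$ at a boundary point, and these planar cones tile $\Pi$.

The three edge directions of $Q$ divide $\Pi$ into six sectors. The cone at a vertex of $Q$ consists of two sectors, and the cone at any other boundary point consists of three. The tile $V$ contributes a cone of the first kind. Since $6=2i+3m$ with $i\geq1$ forces $m=0$, there is no cone of the second kind. So $z$ does not lie in the relative interior of a facet of any tile.

Now let $F=V\cap(V+u)$ be a facet of $V$; the opposite facet is $F-u$. A generic point of $F$ lies in the relative interior of a facet $F'=F-u+x$ of another tile $V+x$. By the previous paragraph and by density, the relative interior of $F'$ does not meet the relative boundary of $F$. Hence $F'\subset F$, and this forces $x=u$. The same applies to every tile, so $X+u\subset X$ for all $u\in R$. Since $R$ generates $\Lambda$ and $V+\Lambda=\R^n$, we get $X=\Lambda$.

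\smallskip
\emph{Step 3: lattice tilings by the prism.} Let $V\times[-\frac12,\frac12]$ tile by $\Gamma$, so that $\det\Gamma=D$. We only consider heights $t$ outside the countable set of heights of the horizontal facets. The set
\[
X_t:=\{x:(x,s)\in\Gamma\text{ for some $s$ with }|s-t|<\tfrac12\}
\]
gives a tiling by $V$, so it is a coset of $\Lambda$. For $|t|<\frac12$ it contains the origin and equals $\Lambda$. Hence the points of $\Gamma$ of height $s\in(-1,1)$ project exactly onto $\Lambda$.

If all these points have height zero, then $\Gamma\cap(\R^n\times\{0\})=\Lambda\times\{0\}$. As $\det\Gamma=D$, the heights of the points of $\Gamma$ form the group $\Z$, and $\Gamma$ is layered.

Otherwise there is $(\lambda,s)\in\Gamma$ with $\lambda\in\Lambda$ and $0<s<1$. For $\frac12<t<s+\frac12$ we have $\lambda\in X_t$, hence $0\in X_t$. So $(0,s')\in\Gamma$ for some $0<s'<t+\frac12$, and $s'\geq1$ because the tiles do not overlap. Letting $t\to\frac12$, we find $(0,1)\in\Gamma$. Then $\Gamma$ projects onto $\Lambda$ with kernel $\Z(0,1)$, which means that $\Gamma$ is columnar.
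\end{proof}

\end{document}
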